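\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Assumptions}[Theorem]{Assumptions}
\newtheorem{Problem}{Problem}

\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\title{The Waring rank of a sum of binary forms with a common variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textbf{Keywords}: Waring rank, binary forms, apolarity, Kneser's theorem}
\thanks{\textbf{2020 Mathematics Subject Classification}: Primary: 14N07; Secondary: 13D40, 15A69.}

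\begin{document}
\begin{abstract}
We determine the Waring rank of every complex form $F_1(x_1,z)+\cdots+F_n(x_n,z)$ of degree $d\ge 3$, for all $n$ and with no genericity assumption. The rank is the smaller of two numbers, both of which come from Sylvester's theorem on binary forms. As an application we find the rank of $z^a(x_1^b+\cdots+x_n^b)$ in the cases left open by Carlini, Catalisano, Chiantini, Geramita, and Woo. For $n\ge 2$ and $b\ge a+2\ge 3$ it is $n(b-1)+\min\{n,a+b\}$, so their upper bound $nb$ is attained exactly when $n\le a+b$. The proof combines apolarity with a linear version of Kneser's addition theorem.
\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a complex form of degree $d$. Its \textit{Waring rank} $\rk F$ is the least number of terms in a decomposition $F=\lambda_1\ell_1^d+\cdots+\lambda_q\ell_q^d$, where the $\ell_p$ are linear forms and the $\lambda_p$ are scalars. Computing this number is a classical problem in algebraic geometry. Sylvester solved it for binary forms (see~\cite{CS,IK}), and the rank of a general form is known by the theorem of Alexander and Hirschowitz~\cite{AH}. For a specific form in many variables, the main obstacle is the shortage of sharp lower bounds.

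Much of what is known concerns forms assembled from simple pieces. Carlini, Catalisano, and Geramita compute the rank of monomials and of sums of pairwise coprime monomials~\cite{CCG}. Carlini, Catalisano, and Chiantini show that rank is additive on a sum of two binary forms in disjoint variables~\cite{CCC}. Additivity fails once the pieces share a variable, and there the picture has been incomplete even for the forms
\begin{equation}\label{eq:family}
z^a(x_1^b+\cdots+x_n^b),\qquad a\ge 1,\quad b\ge 2,\quad n\ge 2.
\end{equation}
The cubic case belongs to the classification of ranks of reducible cubics by Carlini, Guo, and Ventura~\cite{CGV}. In~\cite[Section~4]{CCCGW}, Carlini, Catalisano, Chiantini, Geramita, and Woo prove that~\eqref{eq:family} has rank $n(a+1)$ if $b\le a+1$. For larger $b$ they obtain the value $nb$ when $n\le 3$, while for $n\ge 4$ they place the rank between $n(b-1)+3$ and $nb$. To our knowledge this gap has remained open.

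In Theorem~\ref{thm:main} we determine the rank of \textit{every} form
\[
F=F_1(x_1,z)+\cdots+F_n(x_n,z)
\]
of degree $d\ge 3$. These are the homogenizations of the polynomials $f_1(x_1)+\cdots+f_n(x_n)$, and we call them \textit{separable}. One way to decompose $F$ is to treat the summands one at a time, after distributing the coefficient of $z^d$ among them. A second way is to decompose each summand only up to a multiple of $z^{d-1}$, and then to correct all of the errors together with $d$ further powers. We prove that one of these two methods is always optimal.

For the forms~\eqref{eq:family} with $b\ge a+2$ the outcome is
\[
\rk z^a(x_1^b+\cdots+x_n^b)=n(b-1)+\min\{n,a+b\}
\]
(Corollary~\ref{cor:monomials}). Thus the value $nb$ seen for $n\le 3$ persists up to $n=a+b$ and no further. We also obtain the rank of a general separable form (Corollary~\ref{cor:general}) and the largest rank of a separable form (Corollary~\ref{cor:max}).

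Our lower bound is related to that of Ranestad and Schreyer~\cite{RS}, which in the case of quadrics bounds the number of terms by half the dimension of the space of derivatives. We sharpen that count using the linear Kneser theorem of Mirandola and Z\'emor~\cite{MZ}. Splitting a decomposition into parts and bounding each part separately is also the strategy of Lovitz and Petrov~\cite{LP}.

The paper is arranged as follows. Section~\ref{sec:background} reviews apolarity and describes the two methods of decomposition. Section~\ref{sec:technical} contains the three estimates behind the lower bound. We state and prove the rank formula in Section~\ref{sec:main}, and evaluate it on several families in Section~\ref{sec:explicit}. Section~\ref{sec:conclusion} collects some remarks and questions.

\section{Sums of binary forms}\label{sec:background}

Fix $d\ge 3$ and put $R=\CC[z,x_1,\ldots,x_n]$. The ring $S=\CC[Z,X_1,\ldots,X_n]$ acts on $R$ by differentiation. We denote the action by $\circ$ and abbreviate $X_i\circ F$ to $\partial_iF$. For a form $F$ we write $F^\perp\subset S$ for its annihilator and
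\[
\len F:=\dim (S\circ F)=\dim S/F^\perp
\]
for the dimension of the space of all its derivatives, $F$ included. If $\ell=cz+\sum v_ix_i$ and $g\in S_j$, we put $g(\ell):=g(c,v_1,\ldots,v_n)$. For $j\le d$ we then have
\begin{equation}\label{eq:power}
g\circ\ell^d=\frac{d!}{(d-j)!}\,g(\ell)\,\ell^{d-j}.
\end{equation}
By a \textit{power} we always mean a scalar multiple of a power of a linear form.

\begin{Theorem}[Sylvester; see~\cite{CS,IK}]\label{thm:sylvester}
Let $f\in\CC[x,z]$ be a nonzero form of degree $e\ge 1$. Its annihilator in $\CC[X,Z]$ is generated by coprime forms $g$ and $h$ of degrees $y\le e+2-y$. Given pairwise non-proportional linear forms $\ell_1,\ldots,\ell_s$, the form $f$ is a linear combination of the $\ell_p^e$ if and only if it is annihilated by the form of degree $s$ which vanishes at $\ell_1,\ldots,\ell_s$. Consequently $\rk f=y$ if $g$ is squarefree, and $\rk f=e+2-y$ otherwise.
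\end{Theorem}

We will use three consequences. First, a binary form of degree $d\ge 3$ has rank at most $d$, with equality only if it is $l^{d-1}l'$ for linear forms $l,l'$. Second, $\len f=y(e+2-y)$. This is at least $e+1$, and it is at least $2e$ if $f$ is not a power. Third, if $f$ is not a power, then both $x$ and $z$ are derivatives of $f$.

We also need a variant of rank in which the linear form $z$ is forbidden.

\begin{Definition}
For a form $f\in\CC[x,z]$ of degree $e\ge 1$, let $\rho(f)$ be the least $s$ such that $f$ is a linear combination of $s$ forms $(x+cz)^e$ with $c\in\CC$. In particular $\rho(0)=0$.
\end{Definition}

\begin{Lemma}\label{lem:rho}
In the notation of Theorem~\ref{thm:sylvester}, $\rho(f)=y$ if $g$ is squarefree and not divisible by $X$, and $\rho(f)=e+2-y$ otherwise. In particular $\rho(f)\le e+1$, and
\begin{equation}\label{eq:rhomonomial}
\rho(z^ax^b)=\max\{a,b\}+1\qquad\mbox{for } a\ge 1,\ b\ge 0.
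\end{equation}
\end{Lemma}
\begin{proof}
By Theorem~\ref{thm:sylvester}, $\rho(f)$ is the least degree of a squarefree form in $\langle g,h\rangle$ which is not divisible by $X$. In degrees below $\deg h$, every element of this ideal is a multiple of $g$. In degree $\deg h$ the ideal has no base points, so a general element is squarefree and not divisible by $X$. For~\eqref{eq:rhomonomial}, use $(z^ax^b)^\perp=\langle Z^{a+1},X^{b+1}\rangle$.
\end{proof}

\subsection{Two ways to decompose a separable form}

\begin{Definition}
A form $F\in R_d$ is \textit{separable} if $F=\sum_{i=1}^nF_i(x_i,z)$, or equivalently if $\partial_i\partial_jF=0$ for all $i\ne j$. A linear form is \textit{axial} if it involves at most one of $x_1,\ldots,x_n$. For a separable form $F$ we define three numbers:
\begin{itemize}
\item $\alpha(F)$ is the least $s$ such that $F$ is a linear combination of the $d$th powers of $s$ axial forms;
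\item $\beta(F)$ is $d+s$, for the least $s$ such that $F$ is congruent modulo $z^{d-1}R_1$ to a linear combination of the $d$th powers of $s$ axial forms;
\item $\gamma(F):=\min\{\alpha(F),\beta(F)\}$.
\end{itemize}
\end{Definition}

If $F$ is separable, then $\partial_iF$ and $\partial_i^2F$ are binary forms in $x_i$ and $z$. So the next result expresses $\alpha$ and $\beta$ in terms of binary forms alone.

\begin{Proposition}\label{prop:alphabeta}
Let $F=\sum F_i(x_i,z)$ be separable of degree $d$, and put $\sigma(F)=\sum_i\rho(\partial_iF)$. Then
\begin{align}
\alpha(F)&=\min\Big\{\sum_{i=1}^n\rk(F_i+t_iz^d)\ :\ t_1+\cdots+t_n=0\Big\},\label{eq:alpha}\\
\beta(F)&=d+\sum_{i=1}^n\rho(\partial_i^2F),\label{eq:beta}
\end{align}
and $\sigma(F)\le\alpha(F)\le\sigma(F)+1$. Moreover $\rk F\le\gamma(F)$, and $\gamma(F+F')\le\gamma(F)+\gamma(F')$ for every separable form $F'$ of degree $d$.
\end{Proposition}
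\begin{proof}
Group the terms of an axial decomposition of $F$ according to the variable $x_i$ they involve, putting any multiple of $z^d$ in the first group. The sum of the $i$th group has derivative $\partial_iF$, so it equals $F_i+t_iz^d$ for some $t_i$, and $\sum t_i=0$. Conversely, decompositions of such binary forms add up to an axial decomposition of $F$. This proves~\eqref{eq:alpha}.

Let $k\in\{1,2\}$. If $F$ differs from a combination of $s$ axial powers by a form killed by every $\partial_i^k$, then applying the operators $\partial_i^k$ gives $s\ge\sum_i\rho(\partial_i^kF)$. This value of $s$ is attained, as we see by integrating a shortest expression for each $\partial_i^kF$ a total of $k$ times in $x_i$. The separable forms killed by every $\partial_i^k$ make up $\CC z^d$ for $k=1$ and $z^{d-1}R_1$ for $k=2$. The bounds on $\alpha(F)$ and the formula~\eqref{eq:beta} follow.

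An element of $z^{d-1}R_1$ is a binary form in suitable variables, so it has rank at most $d$. Hence $\rk F\le\gamma(F)$. Finally, adding expressions for $F$ and $F'$ shows that $\alpha(F+F')\le\alpha(F)+\alpha(F')$, and that $\beta(F+F')$ is at most each of $\alpha(F)+\beta(F')$, $\beta(F)+\alpha(F')$, and $\beta(F)+\beta(F')$.
\end{proof}

For a separable form $F$ we put
\[
T(F):=\{i:\partial_i^2F\ne 0\}.
\]

\begin{Lemma}\label{lem:upper}
Let $F$ be separable of degree $d$, and put $\tau=|T(F)|$.
\begin{enumerate}
\item We have $\beta(F)\le\tau(d-1)+d$.
\item Suppose $\partial_iF=0$ for all $i\notin T(F)$. Then $\alpha(F)\le\tau(d-1)+1$, and $\alpha(F)\le\tau(d-1)$ if $\tau\ge 2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (1) follows from~\eqref{eq:beta} and Lemma~\ref{lem:rho}. Part (2) is clear for $\tau=0$, and for $\tau=1$ it says that a binary form has rank at most $d$.

Let $\tau\ge 2$ and write $F=\sum_{i\in T(F)}F_i$. Suppose $F_i+tz^d$ has rank $d$, so that it equals $l^{d-1}l'$. Then $l$ divides the nonzero form $\partial_iF$, and $l$ is not proportional to $z$ because $\partial_i^2F\ne 0$. Two values of $t$ cannot share the same $l$, since $l$ would then divide $z^d$. So $\rk(F_i+tz^d)\le d-1$ for all but finitely many $t$. As $\tau\ge 2$, we can choose such values $t_i$ with sum zero.
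\end{proof}

\section{Sums of non-axial powers}\label{sec:technical}

Here we prove three estimates for sums of powers of non-axial forms whose total happens to be separable. They are combined in Section~\ref{sec:main}.

For a finite set $P$, we give $\CC^P$ the coordinatewise product and write $\one_Q$ for the indicator vector of $Q\subseteq P$. The product $VW$ of two subspaces is the span of the products of their elements. A subspace $V$ has \textit{full support} if no coordinate vanishes identically on it. It is \textit{indecomposable} if $\one_QV\subseteq V$ holds only for $Q=\emptyset$ and $Q=P$. Every unital subalgebra of $\CC^P$ is spanned by indicator vectors, so this says that the stabilizer $\{u:uV\subseteq V\}$ consists of the constants.

We use the following case of the linear Kneser theorem. It is also the two-factor case of the splitting theorem in~\cite{LP}.

\begin{Theorem}[Mirandola and Z\'emor~\cite{MZ}]\label{thm:kneser}
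If $V,W\subseteq\CC^P$ have full support and $VW$ is indecomposable, then
\[
\dim VW\ge\dim V+\dim W-1.
\]
\end{Theorem}

\begin{Assumptions}\label{assumptions}
Throughout this section, $G=\sum_{p\in P}\lambda_p\ell_p^d$ is a separable form, where $P$ is nonempty and each $\lambda_p\ne 0$. We make two hypotheses.
\begin{itemize}
\item No $\ell_p$ is axial.
\item No sum over a nonempty proper subset of $P$ is separable.
\end{itemize}
We also fix the following notation.
\begin{itemize}
\item We put $q=|P|$, $T=T(G)$, and $\tau=|T|$.
\item We let $U\subset S_2$ be the span of the monomials $X_iX_j$ with $i\neq j$ and $X_i^2$ with $i\notin T$. Thus $U\circ G=0$.
\item We let $\ev:S\to\CC^P$ be the ring map $g\mapsto (g(\ell_p))_{p\in P}$.
\item We put $B_j=\ev(S_j)$ and, for $j\ge 2$, $N_j=\ev(US_{j-2})$. Finally, $\mu=\dim N_2$.
\end{itemize}
\end{Assumptions}

Each $B_j$ has full support. So does $N_2$, because no $\ell_p$ is axial. The second hypothesis enters through the next lemma.

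\begin{Lemma}\label{lem:indec}
The space $N_j$ is indecomposable for $2\le j\le d$.
\end{Lemma}
\begin{proof}
Suppose $\one_QN_j\subseteq N_j$. Since $N_d=N_jB_{d-j}$, we also have $\one_QN_d\subseteq N_d$. The form $G$ is killed by $US_{d-2}$, so~\eqref{eq:power} gives $\sum_{p\in P}\lambda_pw_p=0$ for all $w\in N_d$. Replacing $w$ by $\one_Qw$, we find that $G_Q=\sum_{p\in Q}\lambda_p\ell_p^d$ is killed by $US_{d-2}$.

For $u\in U$, the form $u\circ G_Q$ therefore has degree $d-2$ and is killed by $S_{d-2}$, so it is zero. In particular $G_Q$ is separable, which forces $Q=\emptyset$ or $Q=P$.
\end{proof}

\begin{Lemma}\label{lem:growth}
We have $2q\ge\len G+(d-1)(\mu-1)$.
\end{Lemma}
\begin{proof}
Put $h_j=\dim(S_j\circ G)$. By~\eqref{eq:power}, the map $g\mapsto g\circ G$ on $S_j$ factors through $B_j$. Hence $\dim B_0\ge h_0$ and $\dim B_1\ge h_1$. For $2\le j\le d$, the induced map on $B_j$ kills $N_j=N_2B_{j-2}$. Theorem~\ref{thm:kneser} and Lemma~\ref{lem:indec} now give
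\[
\dim B_j\ge h_j+\dim N_j\ge h_j+\dim B_{j-2}+\mu-1.
\]
Summing over $2\le j\le d$ and cancelling, we obtain
\[
\dim B_d+\dim B_{d-1}\ge\sum_{j=0}^dh_j+(d-1)(\mu-1).
\]
The left side is at most $2q$, and $\sum h_j=\len G$.
\end{proof}

To make use of Lemma~\ref{lem:growth}, we need lower bounds on $\mu$ and on $\len G$.

\begin{Lemma}\label{lem:quadrics}
Let $m$ be the dimension of the span of $\partial_1G,\ldots,\partial_nG$. Then $\mu\ge 2m-\tau-1$.
\end{Lemma}
\begin{proof}
Enlarge $P$ to the disjoint union $P^+=P\sqcup T$, and set $\ell_i=x_i$ for $i\in T$. Let $V\subseteq\CC^{P^+}$ be the space obtained by evaluating the linear forms in $X_1,\ldots,X_n$ at the $\ell_p$, $p\in P^+$. Then $V$ has full support, and $V^2$ consists of the evaluations of quadrics in $X_1,\ldots,X_n$. Such a quadric vanishes at $x_i$ for every $i\in T$ exactly when it lies in $U$. So we may identify $N_2$ with the space of vectors in $V^2$ which vanish on $T$. Also, $V^2$ restricts onto $\CC^T$.

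The sets $Q\subseteq P^+$ with $\one_QV^2\subseteq V^2$ are closed under intersection and complement, so the minimal nonempty ones partition $P^+$. Choose a minimal one, $Q$, which meets $P$. Multiplication by $\one_Q$ preserves $N_2$, so $P\subseteq Q$ by Lemma~\ref{lem:indec}.

Let $W\subseteq\CC^Q$ be the restriction of $V$. Then $W^2$ is identified with $\one_QV^2$, and it is indecomposable by the minimality of $Q$. It restricts onto $\CC^{Q\cap T}$ with kernel $N_2$. Theorem~\ref{thm:kneser} therefore yields
\[
\mu+\tau\ge\mu+|Q\cap T|=\dim W^2\ge 2\dim W-1.
\]
Finally, a linear form in $X_1,\ldots,X_n$ which vanishes at $\ell_p$ for all $p\in P$ kills $G$. Hence $\dim W\ge m$.
\end{proof}

\begin{Lemma}\label{lem:length}
Suppose that $e\ge 1$ and that $z^{e-1}\in S\circ\partial_kG$ for some $k$. Then
\[
\len G\ge 2e+\sum_{i\in T}\len(\partial_i^2G).
\]
\end{Lemma}
\begin{proof}
Put $D=S\circ G$ and $D'=\sum_{i=1}^nS\circ\partial_iG\subseteq D$. Since $\partial_j$ kills $S\circ\partial_iG$ for $j\ne i$, the rule $f\mapsto(\partial_if)_{i\in T}$ defines a surjection
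\[
D'\longrightarrow\bigoplus_{i\in T}S\circ\partial_i^2G.
\]
Its kernel contains $1,z,\ldots,z^{e-1}$. Thus $\dim D'\ge e+\sum_{i\in T}\len(\partial_i^2G)$.

Next, $D/D'\cong S/(G^\perp+\langle X_1,\ldots,X_n\rangle)$. This ideal kills $z^{e-1}$, because $z^{e-1}$ lies in $D$ and involves no $x_i$. So $\dim D/D'\ge\len z^{e-1}=e$.
\end{proof}

\section{The rank formula}\label{sec:main}

We now state the main result. Its proof comes after Proposition~\ref{prop:key}, which treats the sums studied in Section~\ref{sec:technical}.

\begin{Theorem}\label{thm:main}
Let $F=F_1(x_1,z)+\cdots+F_n(x_n,z)$ be a complex form of degree $d\ge 3$. Then $\rk F=\min\{\alpha(F),\beta(F)\}$. That is,
\[
\rk F=\min\left\{\ \min_{t_1+\cdots+t_n=0}\ \sum_{i=1}^n\rk(F_i+t_iz^d),\quad d+\sum_{i=1}^n\rho\Big(\frac{\partial^2F_i}{\partial x_i^2}\Big)\right\}.
\]
\end{Theorem}

\begin{Remark}
In the projective space of linear forms, the axial forms fill out $n$ lines through the point $[z]$. Theorem~\ref{thm:main} shows that $F$ has a shortest decomposition supported on these lines and at most one more line through $[z]$.
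\end{Remark}

\begin{Proposition}\label{prop:key}
Under Assumptions~\ref{assumptions}, we have $\gamma(G)\le q$.
\end{Proposition}
\begin{proof}
For $i\in T$, the form $\partial_i^2G$ is a nonzero binary form of degree $d-2$. Hence $\len(\partial_i^2G)\ge d-1$, and $\len(\partial_i^2G)\ge 2d-4$ if $\partial_i^2G$ is not a power. The forms $\partial_iG$ with $i\in T$ are linearly independent modulo $z^{d-1}$, since each involves its own variable $x_i$. We divide the argument into cases.

\smallskip
\noindent\textit{Case 1: $\partial_kG\ne 0$ for some $k\notin T$.} Then $\partial_kG$ is a nonzero multiple of $z^{d-1}$. Lemma~\ref{lem:quadrics} applies with $m=\tau+1$ and gives $\mu\ge\tau+1$. Lemma~\ref{lem:length} applies with $e=d$. By Lemma~\ref{lem:growth},
\[
2q\ge 2d+\tau(d-1)+(d-1)\tau.
\]
So $q\ge\tau(d-1)+d\ge\beta(G)$, by Lemma~\ref{lem:upper}(1).

\smallskip
In the remaining cases we assume that $\partial_iG=0$ for all $i\notin T$, and we show that $\alpha(G)\le q$.

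\smallskip
\noindent\textit{Case 2: $\tau\le 1$.} Setting $x_i=0$ for all $i\notin T$ leaves $G$ unchanged and makes each $\ell_p$ axial.

\smallskip
\noindent\textit{Case 3: $\partial_iG$ is a power for every $i\in T$.} Integrating, we get $G=\sum_{i\in T}c_i(x_i+c_i'z)^d+cz^d$. The linear forms in this expression are independent, so the number of its nonzero terms is $\dim (S_{d-1}\circ G)$. This dimension is at most $q$ by~\eqref{eq:power}.

\smallskip
We may now assume that $\tau\ge 2$ and that $\partial_iG$ is not a power for some $i\in T$. Then $z\in S\circ\partial_iG$, so the hypothesis of Lemma~\ref{lem:length} holds with $e=2$. Lemma~\ref{lem:quadrics} gives $\mu\ge\tau-1$. Hence, for every $e$ allowed in Lemma~\ref{lem:length},
\begin{equation}\label{eq:master}
2q\ge 2e+\sum_{i\in T}\len(\partial_i^2G)+(\tau-2)(d-1).
\end{equation}

\smallskip
\noindent\textit{Case 4: $\partial_kG$ is a power for some $k\in T$.} Taking $e=2$ in~\eqref{eq:master} gives $q\ge(\tau-1)(d-1)+2$. On the other hand, subtracting a single term $c(x_k+c'z)^d$ from $G$ eliminates $x_k$ and leaves the other derivatives $\partial_iG$ unchanged. Applying Lemma~\ref{lem:upper}(2) to the difference, we get
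\[
\alpha(G)\le 1+(\tau-1)(d-1)+1\le q.
\]

\smallskip
\noindent\textit{Case 5: no $\partial_iG$ with $i\in T$ is a power, but $\partial_k^2G$ is a power for some $k\in T$.} We claim that $z^{d-2}\in S\circ\partial_kG$. This is clear if $\partial_k^2G$ is a multiple of $z^{d-2}$. Otherwise
\[
\partial_kG=c(x_k+c'z)^{d-1}+c''z^{d-1},
\]
where $c''\ne 0$ because $\partial_kG$ is not a power. Applying $Z-c'X_k$ proves the claim. We may therefore take $e=d-1$ in~\eqref{eq:master}, which gives $q\ge\tau(d-1)$. By Lemma~\ref{lem:upper}(2), $q\ge\alpha(G)$.

\smallskip
\noindent\textit{Case 6: no $\partial_i^2G$ with $i\in T$ is a power.} Taking $e=2$ in~\eqref{eq:master}, we get
\[
2q\ge 4+\tau(2d-4)+(\tau-2)(d-1)=2\tau(d-1)+(\tau-2)(d-3).
\]
Once again $q\ge\tau(d-1)\ge\alpha(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:alphabeta}, it is enough to show that $\gamma(F)\le\rk F$. Take a shortest decomposition of $F$, and choose a minimal nonempty set of its terms whose sum is separable. The remaining terms also have a separable sum, so we may repeat this step until no terms are left. We obtain $F=G_1+\cdots+G_s$, where $G_j$ is a separable sum of $q_j$ terms with no separable nonempty proper subsum, and $\sum q_j=\rk F$.

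The $d$th power of an axial form is separable. So if $G_j$ has such a term, then $q_j=1$ and $\gamma(G_j)\le 1$. Otherwise $G_j$ satisfies Assumptions~\ref{assumptions}, and $\gamma(G_j)\le q_j$ by Proposition~\ref{prop:key}. The subadditivity of $\gamma$ now gives
\[
\gamma(F)\le\sum_{j=1}^s\gamma(G_j)\le\sum_{j=1}^sq_j=\rk F.\qedhere
\]
\end{proof}

\section{Explicit ranks}\label{sec:explicit}

We turn to families for which Theorem~\ref{thm:main} has a closed form. The first contains all of the forms~\eqref{eq:family}.

\begin{Corollary}\label{cor:monomials}
Let $n\ge 2$ and $c\in\CC$, and let
\[
F=cz^d+z^{a_1}x_1^{b_1}+\cdots+z^{a_n}x_n^{b_n},\qquad a_i\ge 1,\quad b_i\ge 2,\quad a_i+b_i=d.
\]
If $k$ is the number of indices $i$ with $b_i\ge a_i+2$, then
\[
\rk F=\sum_{i=1}^n\max\{a_i+1,b_i-1\}+\min\{k,d\}.
\]
In particular, for $a\ge 1$ and $b\ge 2$,
\[
\rk z^a(cz^b+x_1^b+\cdots+x_n^b)=
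\begin{cases}
n(a+1) & b\le a+1,\\
nb & b\ge a+2\mbox{ and } n\le a+b,\\
n(b-1)+a+b & b\ge a+2\mbox{ and } n>a+b.
\end{cases}
\]
\end{Corollary}
\begin{proof}
By~\eqref{eq:rhomonomial} and Proposition~\ref{prop:alphabeta},
\[
\beta(F)=d+\sum_i\max\{a_i+1,b_i-1\}
\]
and
\[
\alpha(F)\ge\sigma(F)=\sum_i\max\{a_i+1,b_i\}=k+\sum_i\max\{a_i+1,b_i-1\}.
\]
It remains to prove that $\alpha(F)\le\sigma(F)$. Since $n\ge 2$, we can write $c$ as a sum of $n$ nonzero numbers. So it suffices to show that $f=z^ax^b+tz^d$ has rank at most $\max\{a+1,b\}$ when $t\ne 0$.

If $b\ge a+1$, then $X^b\circ f$ and $Z^b\circ f$ are both nonzero multiples of $z^a$. Thus $f$ is killed by a squarefree form $X^b-\kappa Z^b$, and $\rk f\le b$.

If $b\le a$, then $f^\perp\subseteq(X\circ f)^\perp=\langle X^b,Z^{a+1}\rangle$, while $X^b\notin f^\perp$. So $f^\perp$ contains no nonzero form of degree at most $b$. Theorem~\ref{thm:sylvester} gives $\rk f\le d+2-(b+1)=a+1$.
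\end{proof}

\begin{Example}
Suppose $b\ge a+2$, and put $d=a+b$ and $L=x_1+\cdots+x_n$. The only exponents between $0$ and $d$ which are congruent to $1$ modulo $b-1$ are $1$ and $b$. Averaging over roots of unity therefore gives
\[
\binom{d}{b}z^a\sum_{i=1}^nx_i^b=\frac{1}{b-1}\sum_{i=1}^n\ \sum_{\zeta^{b-1}=1}\zeta^{-1}(z+\zeta x_i)^d-\frac{1}{d}\sum_{\omega^d=1}\omega^{-1}(z+\omega L)^d.
\]
By Corollary~\ref{cor:monomials}, this is a shortest decomposition whenever $n\ge d$. For instance, the quartics $z(x_1^3+\cdots+x_n^3)$ have ranks $6,9,12,14,16$ for $n=2,3,4,5,6$.
\end{Example}

In odd degree, the saving seen in this example is the typical behavior.

\begin{Corollary}\label{cor:general}
A general separable form $F$ of degree $d\ge 3$ in $z,x_1,\ldots,x_n$ has
\[
\rk F=
\begin{cases}
nd/2+1 & d\mbox{ even},\\
n(d-1)/2+\min\{n,d\} & d\mbox{ odd}.
\end{cases}
\]
\end{Corollary}
\begin{proof}
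A general binary form $f$ of degree $e$ has $\rk f=\rho(f)=\lceil(e+1)/2\rceil$. This applies to $F_i$, $\partial_iF$, and $\partial_i^2F$. If $d$ is odd, Proposition~\ref{prop:alphabeta} gives $\alpha(F)=n(d+1)/2$ and $\beta(F)=n(d-1)/2+d$.

If $d$ is even, it gives $\sigma(F)=nd/2$ and $\beta(F)=nd/2+d$. The linear combinations of $nd/2$ axial powers form a set of dimension at most $nd$, whereas the separable forms make up a vector space of dimension $nd+1$. Hence $\alpha(F)=nd/2+1$.
\end{proof}

\begin{Corollary}\label{cor:max}
The largest rank of a separable form of degree $d\ge 3$ in $z,x_1,\ldots,x_n$ is $n(d-1)+1$. It is attained by
\[
F=z^{d-2}(x_1^2+\cdots+x_{n-1}^2+zx_n).
\]
\end{Corollary}
\begin{proof}
The upper bound follows from Lemma~\ref{lem:upper}(2) if $\tau=n$, and from Lemma~\ref{lem:upper}(1) if $\tau<n$. For the displayed form, \eqref{eq:rhomonomial} gives $\sigma(F)=\beta(F)=(n-1)(d-1)+d$. Since $\alpha(F)\ge\sigma(F)$, Theorem~\ref{thm:main} shows that this number is the rank.
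\end{proof}

For $d=3$, the form in Corollary~\ref{cor:max} defines a smooth quadric together with a tangent hyperplane, and we recover the value $2n+1$ from~\cite{CGV}.

\section{Concluding remarks and open problems}\label{sec:conclusion}

We end with some limits of Theorem~\ref{thm:main} and the questions they raise.

\begin{Remark}
The theorem produces one shortest decomposition, and there may be others of a different shape. For example, $z^{d-2}(x_1^2+\cdots+x_n^2)$ is invariant under the orthogonal group, so for $n\ge 2$ its axial decompositions can be rotated into non-axial ones.
\end{Remark}

\begin{Problem}
Describe all shortest decompositions of a separable form.
\end{Problem}

\begin{Remark}
A sum of binary forms determines a graph, with a vertex for each variable and an edge for each summand. Separable forms correspond to stars. For any graph, the products of non-adjacent variables annihilate the sum, and the proofs of Lemmas~\ref{lem:indec} and~\ref{lem:growth} apply to a decomposition on which these products have full support. The estimates in Lemmas~\ref{lem:quadrics} and~\ref{lem:length} are specific to stars.
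\end{Remark}

\begin{Problem}
Determine the rank of a sum of binary forms whose graph is a tree.
\end{Problem}

\begin{Remark}
Lemma~\ref{lem:upper}(2) relies on the fact that complex binary forms of rank $d$ are very special. Over the real numbers, the binary forms of real rank $d$ contain a nonempty open set, so our argument does not determine the real rank of a real separable form.
\end{Remark}

\begin{Problem}
Does Theorem~\ref{thm:main} hold for real Waring rank, if $\alpha$ and $\beta$ are defined using real linear forms?
\end{Problem}

\begin{thebibliography}{99}

\bibitem{AH} J.~Alexander and A.~Hirschowitz, \textit{Polynomial interpolation in several variables}, J. Algebraic Geom. \textbf{4} (1995), 201--222.

\bibitem{CCC} E.~Carlini, M.~V. Catalisano, and L.~Chiantini, \textit{Progress on the symmetric Strassen conjecture}, J. Pure Appl. Algebra \textbf{219} (2015), 3149--3157.

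\bibitem{CCCGW} E.~Carlini, M.~V. Catalisano, L.~Chiantini, A.~V. Geramita, and Y.~Woo, \textit{Symmetric tensors: rank, Strassen's conjecture and $e$-computability}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{18} (2018), 363--390.

\bibitem{CCG} E.~Carlini, M.~V. Catalisano, and A.~V. Geramita, \textit{The solution to the Waring problem for monomials and the sum of coprime monomials}, J. Algebra \textbf{370} (2012), 5--14.

\bibitem{CGV} E.~Carlini, C.~Guo, and E.~Ventura, \textit{Real and complex Waring rank of reducible cubic forms}, J. Pure Appl. Algebra \textbf{220} (2016), 3692--3701.

\bibitem{CS} G.~Comas and M.~Seiguer, \textit{On the rank of a binary form}, Found. Comput. Math. \textbf{11} (2011), 65--78.

\bibitem{IK} A.~Iarrobino and V.~Kanev, \textit{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Mathematics, vol. 1721, Springer, 1999.

\bibitem{LP} B.~Lovitz and F.~Petrov, \textit{A generalization of Kruskal's theorem on tensor decomposition}, Forum Math. Sigma \textbf{11} (2023), e27.

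\bibitem{MZ} D.~Mirandola and G.~Z\'emor, \textit{Critical pairs for the product Singleton bound}, IEEE Trans. Inform. Theory \textbf{61} (2015), 4928--4937.

\bibitem{RS} K.~Ranestad and F.-O. Schreyer, \textit{On the rank of a symmetric form}, J. Algebra \textbf{346} (2011), 340--342.

\end{thebibliography}

\end{document}
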